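\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dmc}{\textsc{Directed Multicut}}
\newcommand{\pcsp}{\textsc{Permutation CSP}}

\title{A short proof that \dmc{} with three terminal pairs is
fixed-parameter tractable:\\ flow-augmentation by binary search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Hatzel, Jaffke, Lima,
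Masa\v{r}\'ik, Pilipczuk, Sharma, and Sorge [SODA 2023] that \dmc{} with three
terminal pairs is fixed-parameter tractable when parameterized by the size $k$
of the cutset. Our algorithm is deterministic and runs in time
$2^{\Oh(k^4\log k)}n^{\Oh(1)}$.

The original proof strengthens the directed flow-augmentation theorem by
revisiting its proof, and finishes with first-order model checking on structures
of bounded twin-width. We use neither theorem. Our main observation is that
flow-augmentation has a one-page proof once a loss of $(\log n)^{\Oh(k^2)}$ is
allowed. Each new flow path is obtained by concatenating extremal connections
between two old ones and thinning the result by binary search. The connectivity
property that the multicut algorithm needs can be read off this construction.
The only results used without proof are the bound on important separators, a
standard derandomization of color coding, and the Marcus--Tardos theorem.
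\end{abstract}

\section{Introduction}\label{sec:intro}

A problem with a parameter $k$ is \emph{fixed-parameter tractable} if instances
of size $n$ can be solved in time $f(k)\,n^{\Oh(1)}$ for a computable function
$f$. Many techniques for designing such algorithms were first developed for cut
problems, with the number of deleted vertices as the parameter.

A central example is \textsc{Multicut}. Given a graph, pairs of terminals
$(s_i,t_i)$, and an integer $k$, one has to destroy all $s_it_i$-paths, for all
$i$ at once, by deleting at most $k$ non-terminal vertices. The problem is
fixed-parameter tractable in undirected graphs~\cite{BDT,MR} and W[1]-hard in
directed graphs~\cite{MR}. In the directed case the number of pairs matters.
Chitnis, Hajiaghayi, and Marx~\cite{CHM} gave a fixed-parameter algorithm for two
pairs, and Pilipczuk and Wahlstr\"om~\cite{PW} proved W[1]-hardness for four.
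Hatzel et al.~\cite{HJL} closed the gap with a randomized fixed-parameter
algorithm for three pairs. We give a simpler proof of their theorem, which also
yields an explicit running time.

\begin{theorem}\label{thm:main}
\dmc{} with three terminal pairs can be solved deterministically in time
$2^{\Oh(k^4\log k)}n^{\Oh(1)}$, where $k$ is the size of the cutset and $n$ is
the number of vertices.
\end{theorem}

The proof in~\cite{HJL} has four steps. First, \emph{shadow
removal}~\cite{MR,CHM,CCHM} ensures that every vertex surviving the deletion
lies on a walk from some $s_i$ to some $t_j$. Second, the
\emph{flow-augmentation} theorem of Kim, Kratsch, Pilipczuk, and
Wahlstr\"om~\cite{KKPW} is applied to each pair. It adds arcs that turn an
unknown minimal separator into a minimum one, so that a solution picks one vertex
on each of at most $3k$ known flow paths. This gives a constraint satisfaction
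problem (CSP), in which a vertex shared by two flow paths is expressed by a
permutation constraint. Third, an irrelevant vertex rule removes large grids from
these permutations. Fourth, the CSP is solved by first-order model checking on
structures of bounded twin-width~\cite{BKTW,BGOSTT}; see~\cite{JLVW} for a later
study of such CSPs.

The third step is delicate, because the flow paths use arcs that are absent from
the input graph. To find genuine connections between their vertices, Hatzel et
al.\ go through the recursive algorithm of~\cite{KKPW} case by case, extract
pairs of walks that they call \emph{soybeans}, and combine them by a Ramsey
argument. Their proof thus depends on the inner workings of~\cite{KKPW} as well
as on the theory of twin-width. We keep their four-step plan and remove both
dependencies.

The main new ingredient is a direct construction that replaces
flow-augmentation. Let $Z$ be an unknown minimal $st$-separator of size at most
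$k$. We look for disjoint sequences of vertices, called \emph{tracks}, each of
which starts on the $s$-side of $Z$, visits one vertex of $Z$, and then stays on
the $t$-side. Suppose that the tracks found so far miss a vertex of $Z$. Then
some path off the tracks leads from the $s$-side of a track $P$ to the $t$-side
of a track $P'$. Among all paths from $P$ to $P'$ off the tracks, consider the
extremal ones, which start as early and end as late as possible. They are
disjoint and linearly ordered, and their concatenation never jumps over $Z$. It
may cross $Z$ several times. However, a binary search for one crossing discards
fewer than $k$ halves that meet $Z$. Fixing fewer than $k$ bits of the position
therefore leaves a subsequence that crosses exactly once, and this is the next
track. We are not aware of an earlier appearance of this construction.

A track is made of real paths that start on an earlier track. It follows by
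induction that, after any $k$ vertices are deleted, a track splits into
$\Oh(k^2)$ intervals within which any two vertices have a common ancestor and a
common descendant. This takes the place of the soybean theorem of~\cite{HJL}.
With it, their reason why three pairs are special becomes a few lines long and
needs no Ramsey argument. We solve the resulting CSP by the merging and dynamic
programming method of Guillemot and Marx~\cite{GM}, which is also the origin of
twin-width. Shadow removal is not new, but we include a short proof.

Our construction does not recover the full theorem of~\cite{KKPW}, whose success
probability is independent of $n$ and which also covers some non-minimal cuts.
Neither feature is needed here, because
\begin{equation}\label{eq:log}
(\log_2 n)^m\le (2m)^m\, n \qquad\text{for all integers } m,n\ge 1,
\end{equation}
as follows from $(\ln n)^m/m!\le n$.

\paragraph{Organization.}
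Section~\ref{sec:prelim} fixes notation and states the results on shadows and
tracks. Section~\ref{sec:csp} gives the CSP algorithm. Section~\ref{sec:main}
proves Theorem~\ref{thm:main}, using an irrelevant vertex rule that is proved in
Section~\ref{sec:irrelevant}. Section~\ref{sec:shadow} treats shadow removal, and
Section~\ref{sec:tracks} constructs the tracks.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. If a directed graph has a $uv$-path, possibly of
length zero, then $u$ \emph{reaches} $v$, $u$ is an \emph{ancestor} of $v$, and
$v$ is a \emph{descendant} of $u$. An \emph{$st$-separator} in $G$ is a set
$Z\subseteq V(G)\setminus\{s,t\}$ such that $s$ does not reach $t$ in $G-Z$.
``Minimal'' and ``maximal'' refer to inclusion.

An instance consists of a directed graph $G$, terminal pairs
$(s_i,t_i)_{i\in[3]}$, a set $V^\infty$ of \emph{undeletable} vertices that
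contains the terminals, and an integer $k$. A \emph{solution} is a set of
deletable vertices that is an $s_it_i$-separator for every $i\in[3]$. We seek a
solution of size at most $k$, and may assume $k\ge2$. We call the $s_i$
\emph{sources} and the $t_i$ \emph{sinks}. We assume that the six terminals are
distinct, that no arc enters a source, and that no arc leaves a sink. To arrange
this, attach new terminals by arcs $(s_i',s_i)$ and $(t_i,t_i')$, and keep the
old ones undeletable.

For a set $D$ of deletable vertices, let $G_D$ be the graph on $D$ and the
terminals that has an arc $(u,v)$, for $u\neq v$, whenever $G$ has a $uv$-path
with no inner vertex in $D$. All non-terminals of $G_D$ are deletable. For
$S\subseteq D$, reachability between vertices of $G_D-S$ is the same as in $G-S$.
Hence the solutions in $G_D$ are exactly the solutions in $G$ contained in $D$.

\paragraph{Shadows and shadow removal.}
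A solution $S$ is \emph{shadowless} if every non-terminal of $G-S$ is reachable
from a source and reaches a sink in $G-S$. The following consequence of the
method of~\cite{MR,CHM,CCHM} is proved in Section~\ref{sec:shadow}.

\begin{theorem}\label{thm:shadow}
In time $2^{\Oh(k^2)}n^{\Oh(1)}$ one can list $2^{\Oh(k^2)}\log^2 n$ sets $D$ of
deletable vertices such that, if $G$ has a solution of size at most $k$, then one
of the graphs $G_D$ has a shadowless solution of size at most $k$.
\end{theorem}

\subsection{Grids}

A set $M\subseteq[n]^2$ \emph{has an $r$-grid} if there are disjoint intervals
$I_1<\dots<I_r$ and disjoint intervals $J_1<\dots<J_r$ of $[n]$ such that $M$
meets $I_\alpha\times J_\beta$ for all $\alpha,\beta\in[r]$. It is a
\emph{matching} if no two of its elements agree in a coordinate. An increasing
matching has no $2$-grid.

\begin{theorem}[Marcus and Tardos~\cite{MT}; see also~\cite{GM}]\label{thm:MT}
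There are integers $c_r=2^{\Oh(r\log r)}$, for $r\ge2$, such that for every $p$,
every subset of $[p]^2$ with more than $c_rp$ elements has an $r$-grid.
\end{theorem}

\subsection{Permutation CSP}

\begin{definition}
An instance of \pcsp{} with parameters $(m,r)$ has at most $m$ variables, each
with domain $[n]$, and at most $m$ constraints. Each constraint is of the form
$x\le y$, or of the form $(x,y)\in M$ for a given matching $M\subseteq[n]^2$ that
has no $r$-grid. The variables $x$ and $y$ may coincide.
\end{definition}

\subsection{Flow-augmentation}\label{sec:fa}

Let $s\ne t$ be vertices such that $s$ reaches $t$, no arc enters $s$, and no arc
leaves $t$. A \emph{track} is a sequence of distinct vertices that begins with
$s$ and ends with $t$. Consecutive vertices need \emph{not} be adjacent. A
\emph{system} is a nonempty set of tracks, no two of which share an inner vertex.

The \emph{sides} of a minimal $st$-separator $Z$ are the set $L$ of vertices
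reachable from $s$ in $G-Z$ and the set $R=V(G)\setminus(L\cup Z)$. No arc goes
from $L$ to $R$, and no vertex of $L$ reaches $t$ in $G-Z$. A track \emph{fits}
$Z$ if it consists of vertices of $L$, then a single vertex of $Z$, and then
vertices of $R$. A system \emph{fits} $Z$ if it consists of $|Z|$ tracks that fit
$Z$. We prove the following in Section~\ref{sec:tracks}.

\begin{theorem}\label{thm:tracks}
Given $G$, $s$, $t$, and $k$, one can list in time
$(\log n)^{\Oh(k^2)}n^{\Oh(1)}$ a family of $(\log n)^{\Oh(k^2)}$ systems, each
with at most $k$ tracks, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every minimal $st$-separator $Z$ of size at most $k$, some listed
system fits $Z$.
\item Let $P$ be a track of a listed system, and let
$S\subseteq V(G)\setminus\{s,t\}$ have size at most $k$. Then the inner vertices
of $P$ can be split into at most $6k^2+1$ intervals so that any two distinct
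vertices of the same interval have a common ancestor and a common descendant in
$G-S$.
\end{enumerate}
\end{theorem}

Part (a) is a form of flow-augmentation. If a system fits $Z$, then adding arcs
between consecutive vertices of its tracks keeps $Z$ a separator and creates
$|Z|$ internally disjoint $st$-paths.

We need one more notion. Fix a system, and let $F$ be the set of vertices on its
tracks. A \emph{connection} is a walk in $G$ of positive length whose ends lie in
$F$ and whose inner vertices are distinct and lie outside $F$. Let $P,P'$ be
tracks of the system, possibly equal. A pair $(a,b)\in P\times P'$ is
\emph{linked} if there is a connection from $a$ to $b$. A pair $(a',b')$
\emph{dominates} $(a,b)$ if $a'\le a$ on $P$ and $b'\ge b$ on $P'$. A linked pair
is \emph{extreme} if no other linked pair dominates it. Every linked pair is
dominated by an extreme one. The extreme pairs, with connections for them, can be
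found in polynomial time by graph search.

\begin{lemma}\label{lem:extreme}
The extreme pairs of $(P,P')$ can be numbered $(a_1,b_1),\dots,(a_N,b_N)$ so that
$a_1<\dots<a_N$ on $P$ and $b_1<\dots<b_N$ on $P'$. Connections for different
extreme pairs share no inner vertex.
\end{lemma}
\begin{proof}
The first statement holds because no extreme pair dominates another. If
connections for $(a_\ell,b_\ell)$ and $(a_{\ell'},b_{\ell'})$ with $\ell<\ell'$
shared an inner vertex, then $(a_\ell,b_{\ell'})$ would be linked, and it would
dominate $(a_\ell,b_\ell)$.
\end{proof}

\section{\pcsp{} without large grids}\label{sec:csp}

The algorithm of this section adapts the one of Guillemot and Marx~\cite{GM} for
permutation patterns.

\begin{theorem}\label{thm:csp}
Given an instance of \pcsp{} with parameters $(m,r)$, one can find a satisfying
assignment, or decide that there is none, in time $(mc_r)^{\Oh(m)}n^{\Oh(1)}$.
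\end{theorem}
\begin{proof}
For a partition $\Pi$ of $[n]$ into intervals, let $H_\Pi$ be the graph on $\Pi$
in which distinct intervals $I,J$ are adjacent if some matching of the instance
meets $I\times J$ or $J\times I$. Start with the partition into singletons. While
more than one interval remains, merge two consecutive intervals with the smallest
sum of degrees.

Every graph $H_\Pi$ in this process has maximum degree at most $d=6mc_r$. Indeed,
the initial degrees are at most $2m$. Suppose that $|\Pi|=p\ge2$. For each
matching, the pairs of intervals that it meets form a subset of $[p]^2$ with no
$r$-grid. By Theorem~\ref{thm:MT}, the degrees of $H_\Pi$ sum to at most
$2mc_rp$. Among $\lfloor p/2\rfloor\ge p/3$ disjoint pairs of consecutive
intervals, one has degree sum at most $d$. So the merged interval has degree at
most $d$, and no other degree increases.

A \emph{placement} is a map $\phi$ from a set $X$ of variables to $\Pi$. It is
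\emph{feasible} if each $x\in X$ can be given a value in $\phi(x)$ so that all
constraints with both variables in $X$ hold. The connected components of
$H_\Pi[\phi(X)]$ split $\phi$ into placements, which we call its
\emph{components}. We call $\phi$ \emph{connected} if it has only one. Variables
of different components lie in distinct nonadjacent intervals, where no matching
constraint can hold. Therefore:
\begin{itemize}
\item[$(*)$] $\phi$ is feasible if and only if its components are feasible and
every constraint between two components is an inequality $x\le y$ with
$\phi(x)<\phi(y)$.
\end{itemize}
The variables of a connected placement can be ordered so that each one after the
first lies in an interval equal or adjacent to that of an earlier one. Hence
there are at most $n(md)^{\Oh(m)}$ connected placements, and they are easy to
enumerate.

For each partition in turn, we tabulate the feasible connected placements, each
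with a witnessing assignment. For the partition into singletons this is a direct
check. After a merge, a placement is feasible exactly if it can be refined to a
feasible placement for the previous partition, by sending each variable in the
merged interval to one of its two parts. There are at most $2^m$ refinements, and
each is tested using $(*)$ and the previous table. The last partition is
$\{[n]\}$, and its entry for the set of all variables solves the instance.
\end{proof}

\section{The algorithm for three terminal pairs}\label{sec:main}

The algorithm branches three times and solves one instance of \pcsp{} in each
branch. The encoding follows that of~\cite{HJL}, with tracks in place of flow
paths.

\paragraph{Shadow removal.}
Branch over the sets $D$ of Theorem~\ref{thm:shadow}, and replace $G$ by $G_D$.
From now on all non-terminals are deletable.

\paragraph{Flow-augmentation and reduction to \pcsp.}
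For each $i\in[3]$ such that $s_i$ reaches $t_i$, branch over the systems $\cP_i$
listed by Theorem~\ref{thm:tracks} for $s_i$ and $t_i$. For any other $i$, let
$\cP_i=\emptyset$.

For each track $P$ we introduce a variable $x_P$. Its value is a position on $P$,
and it \emph{selects} the vertex in that position. A constraint $(x_P,x_P)\in M$,
with $M$ a subset of the diagonal, forces the selected vertex to be a
non-terminal.

Consider an ordered pair $(P,P')$ of tracks of the same system $\cP_i$, possibly
equal, with extreme pairs $(a_1,b_1),\dots,(a_N,b_N)$. We identify these vertices
with their positions on $P$ and $P'$, and require that
\begin{equation}\label{eq:sep}
x_P\le a_\ell \quad\text{or}\quad b_\ell\le x_{P'}
\qquad\text{for every }\ell\in[N].
\end{equation}
To express this in \pcsp, put $b_0=s_i$ and $a_{N+1}=t_i$. Then \eqref{eq:sep}
holds if and only if some $\ell\in\{0,\dots,N\}$ satisfies both
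$x_P\le a_{\ell+1}$ and $b_\ell\le x_{P'}$. For the forward implication take the
largest $\ell$ with $b_\ell\le x_{P'}$; the converse follows from
Lemma~\ref{lem:extreme}. So we add two new variables $y,y'$ and the constraints
\[
x_P\le y,\qquad y'\le x_{P'},\qquad
(y,y')\in\{(a_{\ell+1},b_\ell) : 0\le \ell\le N\}.
\]
The last set is an increasing matching, since no connection starts at $t_i$ or
ends at $s_i$.

\begin{lemma}\label{lem:encoding}
Suppose that $\cP_i\neq\emptyset$ and that an inner vertex is selected on each
track of $\cP_i$. Let $X$ be the set of these vertices. If \eqref{eq:sep} holds
for all $P,P'\in\cP_i$, then $X$ is an $s_it_i$-separator. Conversely, if $X$ is
a minimal $s_it_i$-separator and $\cP_i$ fits $X$, then \eqref{eq:sep} holds for
all $P,P'\in\cP_i$.
\end{lemma}
\begin{proof}
Call a vertex of a track \emph{early} if it precedes the selected vertex, and
\emph{late} if it follows it. Thus $s_i$ is early and $t_i$ is late. As every
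linked pair is dominated by an extreme one, the conditions \eqref{eq:sep} say
exactly that no connection leads from an early vertex to a late one.

An $s_it_i$-path that avoids $X$ decomposes into connections whose ends are early
or late, and one of them leads from early to late. This proves the first
statement. If $\cP_i$ fits $X$, then the early vertices lie in the side $L$ of
$X$ and the late ones in $R$. A connection from early to late would be a path
from $L$ to $R$ that avoids $X$, which is impossible.
\end{proof}

\paragraph{Shared vertices and irrelevant vertices.}
It remains to ensure that at most $k$ distinct vertices are selected. Branch over
all partitions of the tracks into at most $k$ \emph{groups}, each containing at
most one track from each system. The tracks of a group should select the same
vertex. The next lemma, proved in Section~\ref{sec:irrelevant}, lets us demand
this without creating large grids.

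\begin{lemma}\label{lem:irrelevant}
Given $P\in\cP_i$ and $Q\in\cP_j$ with $i\ne j$, one can compute in polynomial
time a matching $M_{P,Q}$, consisting of pairs of positions in which $P$ and $Q$
carry the same vertex, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M_{P,Q}$ has no $(12k^2+3)$-grid.
\item Let $S$ be a shadowless solution of size at most $k$. Suppose that $P$ fits
a minimal $s_it_i$-separator $Z_i\subseteq S$, that $Q$ fits a minimal
$s_jt_j$-separator $Z_j\subseteq S$, and that $P\cap Z_i=Q\cap Z_j=\{v\}$. Then
the pair of positions of $v$ belongs to $M_{P,Q}$.
\end{enumerate}
\end{lemma}

For every two tracks $P,Q$ in the same group, add the constraint
$(x_P,x_Q)\in M_{P,Q}$. Solve the instance by Theorem~\ref{thm:csp}. If it is
satisfiable, output the selected vertices. If no branch succeeds, answer that
there is no solution of size at most $k$.

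\begin{proof}[Proof of Theorem~\ref{thm:main}]
A satisfying assignment selects one non-terminal per group, hence at most $k$
vertices. By Lemma~\ref{lem:encoding} they form a solution in $G_D$, and
therefore in the input graph.

Conversely, suppose that there is a solution of size at most $k$. By
Theorem~\ref{thm:shadow}, some $G_D$ has a shadowless solution $S$ of size at
most $k$. For each pair that is not already separated, choose a minimal
$s_it_i$-separator $Z_i\subseteq S$. By Theorem~\ref{thm:tracks}(a), in some
branch each of these $Z_i$ is fitted by $\cP_i$. Let every $P\in\cP_i$ select its
vertex of $Z_i$, and group the tracks by the vertex they select. There are at
most $|S|\le k$ groups, and tracks of the same system lie in different groups, so
this partition is considered. By Lemmas~\ref{lem:encoding}
and~\ref{lem:irrelevant}(b), the selection extends to a satisfying assignment.

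The number of branches is
$2^{\Oh(k^2)}\log^2n\cdot(\log n)^{\Oh(k^2)}\cdot k^{3k}$, which is at most
$2^{\Oh(k^2\log k)}n$ by~\eqref{eq:log}. Each CSP instance has $m=\Oh(k^2)$ and
$r=12k^2+3$, so it is solved in time $2^{\Oh(k^4\log k)}n^{\Oh(1)}$.
\end{proof}

\section{Irrelevant vertices: proof of Lemma~\ref{lem:irrelevant}}
\label{sec:irrelevant}

This is the only place where it matters that there are three pairs. As
in~\cite{HJL}, we show that deleting a vertex deep inside a grid would leave the
third pair connected.

\begin{proof}[Proof of Lemma~\ref{lem:irrelevant}]
Assume without loss of generality that $i=1$ and $j=2$. Put $q=6k^2$, and let $K$
be the set of non-terminals that lie on both $P$ and $Q$. A \emph{hook around}
$v\in K$ is a triple $(u,z,w)$ of distinct vertices of $K$ such that $u$ precedes
$v$ on both tracks and $w$ follows $v$ on both tracks. Its \emph{$P$-span} is the
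interval of $P$ with ends $u$ and $z$. Its \emph{$Q$-span} is the interval of $Q$
with ends $z$ and $w$.

Call $v$ \emph{irrelevant} if there is a sequence of $2q+1$ hooks around $v$ in
which the $P$-span and the $Q$-span of each hook lie entirely before those of the
next. This can be tested in polynomial time, by finding a longest path in an
acyclic graph on the $\Oh(n^3)$ hooks. Let $M_{P,Q}$ consist of the pairs of
positions of those vertices of $K$ that are not irrelevant.

(a) Let $r=2q+3$, and suppose that $M_{P,Q}$ has an $r$-grid. For all
$\alpha,\beta\in[r]$ choose a vertex $v_{\alpha,\beta}$ whose pair of positions
lies in $M_{P,Q}\cap(I_\alpha\times J_\beta)$. For each $\alpha\in[r-2]$, the
triple
\[
(v_{\alpha,1},\ v_{\alpha,\alpha+2},\ v_{r,\alpha+2})
\]
is a hook around $v_{r-1,2}$, with $P$-span inside $I_\alpha$ and $Q$-span inside
$J_{\alpha+2}$. So $v_{r-1,2}$ is irrelevant, a contradiction.

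(b) Suppose that $v$ is irrelevant, and take $2q+1$ hooks that show this. Apply
Theorem~\ref{thm:tracks}(b) with the set $S$ to split each of $P$ and $Q$ into at
most $q+1$ intervals. The $P$-spans are disjoint, so at most $q$ of them meet
more than one interval. The same holds for the $Q$-spans. Hence some hook
$(u,z,w)$ has each of its two spans inside a single interval. In $G-S$, the
vertices $z$ and $w$ then have a common ancestor $y$, and the vertices $u$ and
$z$ have a common descendant $y'$.

The vertex $y$ reaches a non-terminal, so it is not a sink. As $S$ is shadowless,
some source reaches $y$ in $G-S$, and therefore reaches $w$. Since $w$ follows
$v$ on both tracks, it lies in the side $R$ of both $Z_1$ and $Z_2$. Thus neither
$s_1$ nor $s_2$ reaches $w$ in $G-S$, and the source is $s_3$.

Similarly, $y'$ reaches some sink in $G-S$, and so does $u$ through $y'$. Since
$u$ lies in the side $L$ of both $Z_1$ and $Z_2$, this sink is $t_3$. Now $G-S$
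contains a walk from $s_3$ through $y$, $z$, and $y'$ to $t_3$, although $S$ is a
solution.
\end{proof}

\section{Shadow removal}\label{sec:shadow}

We prove Theorem~\ref{thm:shadow} by the sampling of important separators
from~\cite{MR,CHM,CCHM}. We use two standard tools.

Let $T$ be the set of sinks, let $D$ be a set of deletable vertices, and let
$v\in D$. A \emph{$(v,T)$-separator in $D$} is a set $X\subseteq D\setminus\{v\}$
such that the set $R_v(X)$ of vertices reachable from $v$ in $G-X$ is disjoint
from $T$. It is \emph{important} if it is minimal and no $(v,T)$-separator $X'$
in $D$ has $|X'|\le|X|$ and $R_v(X)\subsetneq R_v(X')$.

\begin{proposition}[\cite{CLL,CHM}]\label{prop:imp}
There are at most $4^k$ important $(v,T)$-separators in $D$ of size at most $k$,
and they can be listed in time $4^kn^{\Oh(1)}$.
\end{proposition}

\begin{proposition}[\cite{CCHPP}]\label{prop:split}
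Given a set $U$ of size $n$ and integers $1\le a\le b$, one can list in time
$2^{\Oh(a\log(a+b))}n^{\Oh(1)}$ a family of $2^{\Oh(a\log(a+b))}\log n$ subsets
of $U$ such that, for all disjoint $A,B\subseteq U$ with $|A|\le a$ and
$|B|\le b$, some member contains $A$ and is disjoint from $B$.
\end{proposition}

For a set $X$ of deletable vertices, let $\cl(X)$ be the set of vertices $v$ such
that every path from $v$ to a sink meets $X$. In particular,
$X\subseteq\cl(X)$. Define $\cl^*(X)$ in the same way, using paths from a source
to $v$. The set $W(X)=V(G)\setminus(\cl(X)\cup\cl^*(X))$ consists of the vertices
on source-to-sink walks that avoid $X$. If $X\subseteq\cl(Y)$, then every walk to
a sink that meets $X$ also meets $Y$. Consequently,
\begin{equation}\label{eq:cl}
X\subseteq\cl(Y)\ \Longrightarrow\
\cl(X)\subseteq\cl(Y),\ \ W(Y)\subseteq W(X),\ \text{ and $Y$ is a solution if
$X$ is.}
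\end{equation}
The same holds with $\cl^*$ in place of $\cl$. We call a solution \emph{optimal}
if it has minimum size.

\begin{lemma}\label{lem:phase}
Given a set $D$ of deletable vertices, one can list in time
$2^{\Oh(k^2)}n^{\Oh(1)}$ a family of $2^{\Oh(k^2)}\log n$ subsets of $D$ with the
following property. For every optimal solution $S\subseteq D$ of size at most
$k$, there are a listed set $D'$ and an optimal solution $S'$ such that
$S\subseteq\cl(S')$ and $D'\cap\cl(S')=S'$.
\end{lemma}
\begin{proof}
For $v\in D$, let $\mathcal I(v)$ be the family of important $(v,T)$-separators
in $D$ of size at most $k$. For each set $H$ given by
Proposition~\ref{prop:split} with $U=V(G)$, $a=k$, and $b=k4^k$, we list
\[
D'=\{v\in D : \text{no member of $\mathcal I(v)$ is contained in $H$}\}.
\]

Among the optimal solutions $S'\subseteq D$ with $S\subseteq\cl(S')$, choose one
with $\cl(S')$ maximal. Every vertex of an optimal solution has a path to a sink
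that avoids the rest of that solution. This has two consequences. First, if
$v\in S'$, then no member of $\mathcal I(v)$ is contained in $S'$. Second, an
optimal solution is determined by its closure: it consists of those vertices of
the closure that have an out-neighbor outside the closure.

Now let $v\in(D\cap\cl(S'))\setminus S'$. We claim that some member of
$\mathcal I(v)$ is contained in $S'$. Take a minimal $(v,T)$-separator
$X\subseteq S'$. By the definition of importance, there is $X'\in\mathcal I(v)$
with $|X'|\le|X|$ and $R_v(X)\subseteq R_v(X')$. Each vertex of $X$ has an
in-neighbor in $R_v(X)$, so $X\subseteq X'\cup R_v(X')\subseteq\cl(X')$. Hence
$S''=(S'\setminus X)\cup X'$ satisfies $S'\subseteq\cl(S'')$. By~\eqref{eq:cl},
$S''$ is an optimal solution in $D$ with $\cl(S')\subseteq\cl(S'')$. By
maximality the closures are equal. So $S''=S'$, and $X'\subseteq S'$ as claimed.

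By the first consequence above and Proposition~\ref{prop:imp}, there is a set $B$
of at most $k4^k$ vertices outside $S'$ that meets every member of
$\mathcal I(v)$ for every $v\in S'$. Some $H$ contains $S'$ and is disjoint from
$B$. The corresponding set $D'$ contains $S'$, and by the claim it contains no
other vertex of $\cl(S')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Apply Lemma~\ref{lem:phase} to $V(G)\setminus V^\infty$. Apply it again to each
resulting set, this time with all arcs reversed and with sources and sinks
exchanged. List all sets obtained in the second round.

Suppose that there is a solution of size at most $k$. Among the optimal solutions
choose $S_0$ with $W(S_0)$ minimal. The two rounds give optimal solutions
$S_1,S_2$ and sets $D_1\supseteq D_2$, with $D_2$ listed, such that
\[
S_0\subseteq\cl(S_1),\qquad D_1\cap\cl(S_1)=S_1,\qquad
S_1\subseteq\cl^*(S_2),\qquad D_2\cap\cl^*(S_2)=S_2.
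\]
By~\eqref{eq:cl} we have $W(S_2)\subseteq W(S_1)\subseteq W(S_0)$, so these three
sets are equal. Let $v\in D_2\setminus S_2$. Then $v$ lies outside $\cl^*(S_2)$,
which contains $\cl^*(S_1)$ and hence $S_1$. So $v\in D_1\setminus S_1$, and
therefore $v\notin\cl(S_1)$. Thus $v\in W(S_1)=W(S_2)$. This shows that $S_2$ is
a shadowless solution in $G_{D_2}$.
\end{proof}

\section{Laying the tracks}\label{sec:tracks}

It remains to prove Theorem~\ref{thm:tracks}.

\subsection{The construction}

Let $h=\lceil\log_2n\rceil$. Start with the system whose only track is the
\emph{trivial} track $(s,t)$. Perform $k$ rounds, each of which adds a track as
follows.
\begin{enumerate}
\item Choose tracks $P,P'$ of the current system, possibly equal. Let
$(a_1,b_1),\dots,(a_N,b_N)$ be their extreme pairs, and fix a connection $C_\ell$
from $a_\ell$ to $b_\ell$ for each $\ell$. Let $Y=(y_0,y_1,\dots)$ be the
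sequence
\[
s,\quad\text{the inner vertices of }C_1,\quad\dots,\quad
\text{the inner vertices of }C_N,\quad t.
\]
By Lemma~\ref{lem:extreme} its entries are distinct, so its indices are $h$-bit
numbers.
\item Choose at most $k$ of the $h$ bits, and a value for each of them. The new
track is the subsequence of $Y$ formed by $s$, $t$, and all $y_i$ whose index $i$
has the chosen values in the chosen bits. If it has no inner vertex, abandon this
branch.
\end{enumerate}
The new track shares no inner vertex with the old ones. We try all choices, and
after every round we list the current system without its trivial track. A round
has at most $k^2(2h+1)^k$ choices, each processed in polynomial time. This gives
the stated bounds on the size of the list and on the running time.

\subsection{Fitting a separator}

Let $Z$ be a minimal $st$-separator of size at most $k$, with sides $L$ and $R$.
It is nonempty, as $s$ reaches $t$. Suppose that the current system has fewer
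than $|Z|$ nontrivial tracks and that all of them fit $Z$. We show that for
suitable choices the new track fits $Z$ too. Part (a) of Theorem~\ref{thm:tracks}
then follows by induction.

\begin{claim}\label{cl:nojump}
For some choice of $P$ and $P'$, no vertex of $L$ is directly followed in $Y$ by
a vertex of $R$.
\end{claim}
\begin{proof}
Some $z\in Z$ lies on no current track. By minimality of $Z$, some $st$-path
meets $Z$ only in $z$. Its vertices before $z$ lie in $L$, and those after $z$
lie in $R$. Let $a$ be its last track vertex before $z$, and let $b$ be its first
track vertex after $z$. Choose $P\ni a$ and $P'\ni b$. The pair $(a,b)$ is
linked, so it is dominated by an extreme pair $(a_e,b_e)$. The vertices of $L$
form a prefix of $P$, and those of $R$ form a suffix of $P'$. Hence
\[
a_\ell\in L\ \text{ for all }\ell\le e,
\qquad
b_\ell\in R\ \text{ for all }\ell\ge e.
\]
Recall that no arc goes from $L$ to $R$. In particular, $C_e$ has an inner
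vertex. So if $y'$ directly follows $y$ in $Y$, one of three cases applies.
\begin{itemize}
\item $(y,y')$ is an arc of some $C_\ell$, and hence does not go from $L$ to $R$.
\item $y'$ is the first inner vertex of some $C_\ell$ with $\ell\le e$. Then
$a_\ell\in L$ gives $y'\notin R$.
\item $y$ is the last inner vertex of some $C_\ell$ with $\ell\ge e$. Then
$b_\ell\in R$ gives $y\notin L$.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{cl:search}
For this sequence $Y$, some choice of bits and values gives a track that fits
$Z$.
\end{claim}
\begin{proof}
Pad $Y$ with copies of $t$ up to index $2^h$. We maintain an interval $[i,j)$ of
indices with $y_i\notin R$ and $y_j\in R$, starting from $[0,2^h)$. Let
$\mu=(i+j)/2$. If $y_\mu\in R$, keep $[i,\mu)$ and discard $[\mu,j)$; otherwise
do the opposite. After $h$ steps we reach an index $p$ with $y_p\notin R$ and
$y_{p+1}\in R$. By Claim~\ref{cl:nojump}, $y_p\in Z$.

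Call a discarded half \emph{clean} if it contains no index of a vertex of $Z$. If
a clean half $[i,\mu)$ lies to the left of $p$, then $y_i\in L$, and
Claim~\ref{cl:nojump} shows from left to right that all its vertices lie in $L$.
If a clean half $[\mu,j)$ lies to the right of $p$, then $y_j\in R$, and the same
claim shows from right to left that all its vertices lie in $R$.

The half discarded in step $g$ consists of the indices whose first difference
from $p$, reading from the most significant bit, is in bit $g$. The discarded
halves are disjoint, so fewer than $k$ of them are not clean. Choose the bits $g$
corresponding to those halves, with the values they have in $p$. Then $p$ is
retained, and every other retained index lies in a clean half. So the new track
consists of vertices of $L$, then $y_p$, and then vertices of $R$.
\end{proof}

\subsection{Common ancestors and descendants}

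Fix $S\subseteq V(G)\setminus\{s,t\}$ with $|S|\le k$. A \emph{rooting} of a
sequence of vertices gives each vertex $y$ of the sequence a label, which is $y$
itself if $y\in S$ and an ancestor of $y$ in $G-S$ otherwise. Two distinct
vertices with the same label lie outside $S$ and have a common ancestor in $G-S$.

\begin{claim}\label{cl:root}
A track added in round $j$, with $t$ removed, has a rooting whose label changes
at most $3kj$ times along the track.
\end{claim}
\begin{proof}
This holds for the trivial track, which we count as added in round $0$. Consider
round $j\ge1$, and let $\rho$ be the rooting of $P$ given by induction. Passing
to a subsequence does not increase the number of changes, so it suffices to root
$Y$ without $t$.

Label $s$ by $\rho(s)$, and label the inner vertices of each $C_\ell$ by
$\rho(a_\ell)$. Since $a_1<\dots<a_N$ on $P$, these labels change at most
$3k(j-1)$ times. The label of an inner vertex $y$ of $C_\ell$ is valid unless $S$
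meets the part of $C_\ell$ from $a_\ell$ to $y$.

To repair the labels, consider each $x\in S$ that is the start or an inner vertex
of some $C_\ell$. By Lemma~\ref{lem:extreme}, $\ell$ is unique. If $x$ is an
inner vertex, relabel it by $x$. Then take the maximal run of inner vertices
outside $S$ that directly follows $x$ on $C_\ell$, and relabel all of them by the
first vertex of the run. This overwrites an interval of $Y$ by at most two
constant runs, so it adds at most three changes. Once all $x\in S$ are processed,
we have a rooting with at most $3kj$ changes.
\end{proof}

The symmetric argument, using $b_1<\dots<b_N$ on $P'$, labels each track without
$s$ by descendants, again with at most $3kj\le3k^2$ changes. Cut the sequence of
inner vertices of the track wherever one of the two labels changes. This gives at
most $6k^2+1$ intervals as required in part (b), and completes the proof of
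Theorem~\ref{thm:tracks}.\qed

\begin{thebibliography}{99}

\bibitem{BGOSTT}
\'E.~Bonnet, U.~Giocanti, P.~Ossona de Mendez, P.~Simon, S.~Thomass\'e, and
S.~Toru\'nczyk.
Twin-width IV: Ordered graphs and matrices.
\emph{J. ACM} 71(3), 2024.

\bibitem{BKTW}
\'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: Tractable FO model checking.
\emph{J. ACM} 69(1), 2022.

\bibitem{BDT}
N.~Bousquet, J.~Daligault, and S.~Thomass\'e.
Multicut is FPT.
\emph{SIAM J. Comput.} 47(1), 2018.

\bibitem{CLL}
J.~Chen, Y.~Liu, and S.~Lu.
An improved parameterized algorithm for the minimum node multiway cut problem.
\emph{Algorithmica} 55(1), 2009.

\bibitem{CCHM}
R.~Chitnis, M.~Cygan, M.~Hajiaghayi, and D.~Marx.
Directed subset feedback vertex set is fixed-parameter tractable.
\emph{ACM Trans. Algorithms} 11(4), 2015.

\bibitem{CCHPP}
R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk.
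Designing FPT algorithms for cut problems using randomized contractions.
\emph{SIAM J. Comput.} 45(4), 2016.

\bibitem{CHM}
R.~Chitnis, M.~Hajiaghayi, and D.~Marx.
Fixed-parameter tractability of directed multiway cut parameterized by the size
of the cutset.
\emph{SIAM J. Comput.} 42(4), 2013.

\bibitem{GM}
S.~Guillemot and D.~Marx.
Finding small patterns in permutations in linear time.
In \emph{SODA 2014}. arXiv:1307.3073.

\bibitem{HJL}
M.~Hatzel, L.~Jaffke, P.~T.~Lima, T.~Masa\v{r}\'ik, M.~Pilipczuk, R.~Sharma, and
M.~Sorge.
Fixed-parameter tractability of Directed Multicut with three terminal pairs
parameterized by the size of the cutset: twin-width meets flow-augmentation.
In \emph{SODA 2023}, pages 3229--3244. arXiv:2207.07425.

\bibitem{JLVW}
P.~Jonsson, V.~Lagerkvist, J.~M.~de~Vlas, and M.~Wahlstr\"om.
Going beyond twin-width? CSPs with unbounded domain and few variables.
arXiv:2508.16389, 2025.

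\bibitem{KKPW}
E.~J.~Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
Flow-augmentation I: Directed graphs.
\emph{J. ACM} 72(1), 2025. arXiv:2111.03450.

\bibitem{MT}
A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J. Combin. Theory Ser. A} 107(1), 2004.

\bibitem{MR}
D.~Marx and I.~Razgon.
Fixed-parameter tractability of multicut parameterized by the size of the cutset.
\emph{SIAM J. Comput.} 43(2), 2014.

\bibitem{PW}
M.~Pilipczuk and M.~Wahlstr\"om.
Directed multicut is W[1]-hard, even for four terminal pairs.
\emph{ACM Trans. Comput. Theory} 10(3), 2018.

\end{thebibliography}
\end{document}
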